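# Sharp $L^p$ bounds for the conductivity operator of a magnetized relativistic plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lafitte and Maj showed that the conductivity operator $\varsigma:E\mapsto\partial_tj$ of a uniform magnetized relativistic plasma is continuous from $\mathcal S$ to $\mathcal S'$, and that it is a polynomially bounded Fourier multiplier away from zero frequency. We show that it is a bounded multiplier with no cut-off, and that it is bounded on $L^p(\mathbb R^{1+3})$ if and only if $6/5\le p\le6$. For all other $p\in(1,\infty)$ we determine the exact loss of derivatives. The limiting absorption principle holds in the same norms. The obstruction outside $[6/5,6]$ comes from caustics of the cyclotron orbits, which also prevent $\varsigma$ from being pseudolocal.

## 1. Introduction

### 1.1 The operator

We use the setting of [LM], with $c=1$, $\gamma=(1+|u|^2)^{1/2}$ and $v=u/\gamma$. There are finitely many species. Each has:

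- a signed cyclotron frequency $\Omega\ne0$;
- a real equilibrium $F\in\mathcal S(\mathbb R^3)$ that is gyrotropic, meaning invariant under rotations about $e_3$ (we absorb the positive factor $\omega_p^2/4\pi$ into $F$);
- a smooth gyrotropic damping function $\nu(u)$, polynomially bounded together with its derivatives, such that $\kappa:=\gamma\nu\ge\nu_0>0$.

For $E\in\mathcal S(\mathbb R^4)^3$ and $\varepsilon\ge0$, let $g_\varepsilon$ be the causal solution, obtained by integrating along backward characteristics, of

$$\big(\partial_t+v\cdot\nabla_x+\Omega(v\times e_3)\cdot\nabla_u+\varepsilon\nu\big)g_\varepsilon=-(\partial_tE-v\times\operatorname{curl}E)\cdot\nabla_uF. \tag{1}$$

Define

$$\varsigma_\varepsilon E=\sum_{\text{species}}\int v\,g_\varepsilon\,du,\qquad \varsigma=\varsigma_0 .$$

Thus $\varsigma E$ is the time derivative of the current induced by $E$.

### 1.2 Previous results

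To my knowledge, the best mapping properties known for $\varsigma$ are those of Lafitte and Maj [LM, Theorems 1.3, 1.4 and Section 5]:

- For $\varepsilon>0$, $g_\varepsilon$ is the unique tempered solution of (1), and $\varsigma_\varepsilon E\to\varsigma E$ in $\mathcal S'$.
- The map $\varsigma:\mathcal S\to\mathcal S'$ is continuous and takes values in $C_b^\infty$.
- If $\hat E$ vanishes near $\omega=0$, then $\varsigma$ acts on $E$ as a Fourier multiplier. On $|\omega|\ge\omega_0$ its symbol is bounded by $K(\omega_0)(1+\omega^2+|k|^2)^M$. Here $M\ge5/2$ is not computed, and $K(\omega_0)$ is not controlled as $\omega_0\to0$.

Related rigorous work treats dispersion relations [CF] and the nonrelativistic electrostatic initial-value problem [BW].

### 1.3 The new result

Write $z=(z_\parallel,z_\perp)$ with $z_\parallel=(t,x_3)$ and $z_\perp=(x_1,x_2)$. The index $0$ refers to time. From now on the dual variable is $\xi=(\eta,k)\in\mathbb R^2\times\mathbb R^2$, with $\eta=(\eta_0,\eta_3)$ and $\eta_0=-\omega$. Let $H^{\alpha,p}=\langle D\rangle^{-\alpha}L^p(\mathbb R^4)$ and

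$$\alpha(p)=\max\Big\{0,\ 3\Big|\frac1p-\frac12\Big|-1\Big\}.$$

**Theorem 1.**

**(i)** For $0\le\varepsilon\le1$, $\varsigma_\varepsilon=m_\varepsilon(D)$ on all of $\mathcal S$, and $\sup_\varepsilon\|m_\varepsilon\|_\infty<\infty$. Off the codimension-two plane $\eta=0$, the symbol $m_0$ is continuous and $m_\varepsilon\to m_0$ pointwise.

**(ii)** For $1<p<\infty$,

$$\sup_{0\le\varepsilon\le1}\|\varsigma_\varepsilon E\|_p\le C\,\|\langle D_\perp\rangle^{\alpha(p)}E\|_p .$$

The operators extend to all $E$ for which the right side is finite, and for such $E$ we have $\varsigma_\varepsilon E\to\varsigma E$ in $L^p$.

For (iii) and (iv), suppose that the equilibria are nonnegative and not all zero.

**(iii)** For $1<p<\infty$, the map $\varsigma:H^{\alpha,p}\to L^p$ is bounded if and only if $\alpha\ge\alpha(p)$. For $1\le p\le\infty$, the estimate $\|\varsigma E\|_p\le C\|E\|_p$ holds on $\mathcal S$ if and only if

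$$6/5\le p\le 6 .$$

**(iv)** Near some $z_0\neq0$, the convolution kernel of $\varsigma$ blows up like $\operatorname{dist}^{-3/2}$ on one side of a smooth hypersurface. Neither $\varsigma$ nor $(1-\chi(D_t))\varsigma$, for any $\chi\in C_c^\infty(\mathbb R)$, is pseudolocal.

In [LM], $(1-\chi(D_t))\varsigma$ is called pseudo-differential in the broad sense of being a Fourier multiplier. By (iv), its symbol belongs to no Hörmander class $S^m_{\rho,0}$ with $\rho>0$.

### 1.4 Method and credit

We write the kernel as an integral over proper time, as in Trubnikov's formula and its covariant version [M]. The orbit map has fold singularities. Stefanov and Uhlmann [SU] showed that folds contribute Fourier integral operators of order $-n/2$ to normal operators of ray transforms. With $n=4$ and one extra derivative, the Seeger–Sogge–Stein theorem [SSS] suggests the exponents $6/5$ and $6$.

These local results do not give Theorem 1. Our caustics have points of vanishing curvature, they collapse onto a field line, and there are infinitely many of them. Section 4 handles the degeneracies directly. To sum over frequencies and caustics at the endpoint, Section 3 proves a two-parameter summation lemma. It adapts one-parameter ideas from [HNS, PRS], using the slicing idea of Journé's covering lemma [J].

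We freely use interpolation, the Mikhlin and Marcinkiewicz multiplier theorems, product Littlewood–Paley inequalities and the strong maximal theorem [S].

## 2. The kernel and the symbol

Consider one species. Gyrotropy gives

$$\nabla_uF=Av+Be_3,\qquad A=\gamma\,\frac{\partial_{|u_\perp|}F}{|u_\perp|},\qquad B=\partial_{u_3}F-Av_3,$$

where $A$ and $B$ are gyrotropic Schwartz functions. Since $v\times\operatorname{curl}E=\nabla_x(v\cdot E)-(v\cdot\nabla_x)E$, the right side of (1) equals

$$(-A\partial_0+B\partial_3)(v\cdot E)-B(\partial_t+v\cdot\nabla_x)E_3. \tag{2}$$

Let $\mathsf R_\varphi$ denote rotation by $\varphi$ about $e_3$. After proper time $s$, which is time $\gamma s$, the backward characteristic from $(z,u)$ is at $(z-Z(s,w),\mathsf R_{\Omega s}u)$. Here $w=\mathsf R_{\Omega s/2}u$ and

$$Z(s,w)=\big(s\gamma,\ sw_3,\ \operatorname{sn}_\Omega(s)\,w_\perp\big),\qquad \operatorname{sn}_\Omega(s)=\tfrac2\Omega\sin\tfrac{\Omega s}2 .$$

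Let $\mu[b]$ be the push-forward under $Z$ of the measure $b(s,w)\,ds\,dw$ on $(0,\infty)\times\mathbb R^3$. We identify measures with their convolution operators and write $\|\cdot\|$ for total variation.

Integrate (2) along the characteristic against $\gamma e^{-\varepsilon\kappa s}ds$, and integrate its last term by parts. With $\mathbf M=(\mathsf R_{-\Omega s/2}w)(\mathsf R_{\Omega s/2}w)^T$, this gives

$$\begin{aligned}\varsigma_\varepsilon E={}&-\Big(\int vB\,du\Big)E_3+\varepsilon\,\mu\big[e^{-\varepsilon\kappa s}\nu B\,\mathsf R_{-\Omega s/2}w\big]E_3\\&-\partial_0\,\mu\big[e^{-\varepsilon\kappa s}A\mathbf M/\gamma\big]E+\partial_3\,\mu\big[e^{-\varepsilon\kappa s}B\mathbf M/\gamma\big]E.\end{aligned}\tag{3}$$

The second term is convolution with a measure of total variation at most $\|B\|_1$.

A dilation of $z$ and $s$ makes $|\Omega|=2$, so that $\operatorname{sn}_\Omega(s)=\sin s$. It multiplies $\kappa$ by a constant. Each entry in the second line of (3) is then a finite sum of operators

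$$T=\partial_\iota\,\mu[a],\qquad a=e^{\mathrm i\ell s-\varepsilon\kappa(w)s}\phi(w),\qquad \iota\in\{0,3\},\quad \ell\in\{-2,\dots,2\},\quad\phi\in\mathcal S(\mathbb R^3). \tag{4}$$

**Proof of Theorem 1(i).** Let $W=(\gamma,w_3,w_\perp)$. The standard stationary phase estimate on the hyperboloid is

$$\Big|\int e^{-\mathrm i\zeta\cdot W}\phi\,dw\Big|\le C_\phi\langle\zeta\rangle^{-3/2},$$

where $C_\phi$ is controlled by a Schwartz seminorm. The functions $e^{-\varepsilon\kappa s}\phi$ form a bounded subset of $\mathcal S$, because $\kappa\ge\nu_0$. For $\eta\ne0$, the symbol of $T$ is therefore bounded by

$$C|\eta|\int_0^\infty\langle s\eta\rangle^{-3/2}ds\le C'.$$

Likewise, the symbol of the second term in (3) is $O(\min\{1,\varepsilon/|\eta|\})$. Dominated convergence gives a continuous limit $m_0$ on $\eta\neq0$, and then $\varsigma_\varepsilon E\to m_0(D)E$ in $L^2$. Since also $\varsigma_\varepsilon E\to\varsigma E$ in $\mathcal S'$, we get $\varsigma=m_0(D)$. ∎

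## 3. A two-parameter summation lemma

Let $\mathcal D_{ij}$ be the grid of rectangles $\Pi=I\times J\subset\mathbb R^2\times\mathbb R^2$, where $I$ and $J$ are dyadic squares of sides $2^{-i}$ and $2^{-j}$. Write $I^{(l)}$ for the $l$-th dyadic ancestor of $I$. For $1\le p\le2$ put

$$\|g\|_{p;i,j}=\Big(\sum_{\Pi\in\mathcal D_{ij}}|\Pi|^{1-p/2}\|g\|_{L^2(\Pi)}^p\Big)^{1/p}\ \ge\ \|g\|_p .$$

This is $|\Pi|^{1/p-1/2}$ times an $\ell^p(L^2)$ norm. So for a fixed grid these norms interpolate between $p=1$ and $p=2$.

**Lemma 2.** Let $1<p\le2$, let $(i,j)$ range over a finite subset of $\mathbb Z^2$, and let $L_{ij}\in\mathbb N_0$. Let $U_{ij}$ be Fourier multipliers with bounded symbols supported where $2^{i-1}\le|\eta|\le2^{i+1}$ and $2^{j-1}\le|k|\le2^{j+1}$. Suppose that

$$\|U_{ij}g\|_p\le\mathcal B_{\max(l,l')}\|g\|_{p;i-l,j-l'}\qquad\text{for }0\le l,l'\le L_{ij}.$$

Then, for $f\in\mathcal S$,

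$$\Big\|\sum_{i,j}U_{ij}f\Big\|_p\le C_p\Big(\sum_{L\ge0}(1+L)^3\mathcal B_L+\sum_{i,j}(1+L_{ij})^3\mathcal B_{L_{ij}}\Big)\|f\|_p .$$

**Proof.** *Step 1: a covering.* Let $O\subset\mathbb R^4$ have finite measure. For a dyadic square $I$, let $O_I$ be the union of the dyadic squares $J$ with $I\times J\subset O$. Then $O_{I^{(1)}}\subset O_I$. Put $\Delta_I=O_I\setminus O_{I^{(1)}}$. The sets $I\times\Delta_I$ are disjoint subsets of $O$, so $\sum_I|I||\Delta_I|\le|O|$.

Let $c_l=\frac14(1+l)^{-2}$, so that $\sum_{l\ge0} c_l<\frac12$. Let $\mathcal F_l(O)$ consist of all $I\times J$ in which $J$ is a maximal dyadic square with $|J\cap\Delta_I|>c_l|J|$. For fixed $I$ these squares $J$ are disjoint. Hence

$$\sum_{\Pi\in\mathcal F_l(O)}|\Pi|\le c_l^{-1}|O|. \tag{5}$$

Suppose $I\times J\subset O$. Since $|O_{I^{(l)}}|\le|O|/|I^{(l)}|\to0$, we have

$$|J|=\sum_{l\ge0}|J\cap\Delta_{I^{(l)}}|.$$

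So there is a least $l$ with $|J\cap\Delta_{I^{(l)}}|>c_l|J|$, and then a unique $l'$ with $I^{(l)}\times J^{(l')}\in\mathcal F_l(O)$. Call $(l,l')$ the *type* of $I\times J$ in $O$. Minimality of $l$ gives

$$|(I^{(L)}\times J)\cap O|\ge\tfrac12|I^{(L)}\times J|\qquad\text{for }0\le L\le l. \tag{6}$$

*Step 2: decomposition of $f$.* Let $f_{ij}$ be smooth product Littlewood–Paley pieces of $f$, wide enough that $U_{ij}f=U_{ij}f_{ij}$. The Littlewood–Paley inequality and $p\le2$ give

$$\Big\|\sum U_{ij}f\Big\|_p\le C\Big(\sum\|U_{ij}f_{ij}\|_p^p\Big)^{1/p}. \tag{7}$$

Let $\mathcal M$ be the strong maximal operator. For $z\in\Pi\in\mathcal D_{ij}$ we have $\sup_\Pi|f_{ij}|\le C_0\mathcal Mf(z)$. For $u\in\mathbb Z$ put $O^u=\{C_0\mathcal Mf>2^u\}$, so that $\sum_u2^{up}|O^u|\le C\|f\|_p^p$.

Say that $\Pi\in\mathcal D_{ij}$ has *level* $u$ if $2^u<\sup_\Pi|f_{ij}|\le2^{u+1}$. Then $\Pi\subset O^u$, and we assign to $\Pi$ its type in $O^u$. Let $f_{ij}^{l,l'}$ be the restriction of $f_{ij}$ to the rectangles of type $(l,l')$, and write

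$$f_{ij}=\sum_{l,l'\le L_{ij}}f_{ij}^{l,l'}+f_{ij}'+f_{ij}''.$$

Here $f'_{ij}$ collects the types with $l>L_{ij}$, and $f''_{ij}$ those with $l\le L_{ij}<l'$.

We estimate each part using $|\Pi|^{1-p/2}\|g\|^p_{L^2(\Pi)}\le|\Pi|\sup_\Pi|g|^p$ on the enlarged rectangles. For fixed $(l,l')$, the rectangle $I^{(l)}\times J^{(l')}$ determines $(i,j)$. So (5) gives

$$\sum_{i,j}\|f_{ij}^{l,l'}\|^p_{p;i-l,j-l'}\le\sum_u2^{(u+1)p}c_l^{-1}|O^u|\le C(1+l)^2\|f\|_p^p .$$

Now fix $(i,j)$ and put $L=L_{ij}$. If a rectangle $I\times J$ of level $u$ occurs in $f'_{ij}$, then (6) places $I^{(L)}\times J$ in $\{\mathcal M1_{O^u}\ge\frac12\}$, a set of measure at most $C|O^u|$. If it occurs in $f''_{ij}$, then $I\times J^{(L)}$ lies in a member of $\bigcup_{l\le L}\mathcal F_l(O^u)$. Therefore

$$\|f'_{ij}\|^p_{p;i-L,j}\le C\|f\|_p^p,\qquad\|f''_{ij}\|^p_{p;i,j-L}\le C(1+L)^3\|f\|_p^p .$$

Insert these three bounds and the hypothesis into (7), and use the triangle inequality in $\ell^p(L^p)$. ∎

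## 4. The upper bound

**Proposition 3.** Let $1<p\le6/5$ and $\alpha=3/p-5/2$. Uniformly in $0<\varepsilon\le1$, the operators (4) satisfy

$$\|Tf\|_p\le C\big(\|f\|_p+\||D_\perp|^\alpha f\|_p\big).$$

### 4.1 Conventions

Put $q=2/p-1\in[2/3,1)$, so that $\alpha=3q/2-1$. Interpolation between $L^1$ and $L^2$ uses the weights $q$ and $1-q$.

By a dyadic decomposition of $\phi$, we may assume that $\phi$ is supported in $|w|\le R$, with $R\ge2$ a power of two, and that its derivatives up to a large fixed order are bounded by $1$. It then suffices to obtain a bound polynomial in $R$.

Accordingly, **in this section $\lesssim$, $\approx$ and $O(\cdot)$ allow factors $CR^C$**, with $C$ depending only on $p$ and $\kappa$. The letter $c$ denotes a sufficiently small number of the form $(CR^C)^{-1}$. All derivatives of $a$ that we use are $\lesssim1$, uniformly in $s$ and $\varepsilon$.

Fix an even smooth $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let

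$$\psi(x)=\chi(x)-\chi(2x),\qquad P_i=\psi(2^{-i}|D_\parallel|),\qquad Q_j=\psi(2^{-j}|D_\perp|).$$

We write $\tilde P_i$ and $\tilde Q_j$ for similar multipliers built from other fixed smooth functions supported in the same annulus. For dyadic $\tau<1$ let $\psi_\tau=\psi(\cdot/\tau)$, and let $\psi_1=1-\chi(2\,\cdot)$.

### 4.2 Lifting derivatives through the orbit map

Define

$$Y=w_\perp\cdot\partial_{w_\perp}+|w_\perp|^2\,w\cdot\partial_w,\qquad X=\partial_s-\Big(\cot s-\frac1s\Big)Y .$$

Then $Y\gamma=|w_\perp|^2\gamma$, $Yw_3=|w_\perp|^2w_3$ and $Yw_\perp=(1+|w_\perp|^2)w_\perp$. It follows that

$$XZ=hZ,\qquad h=\frac{1+|w_\perp|^2}{s}-|w_\perp|^2\cot s. \tag{8}$$

The coordinate vectors of $\mathbb R^4$ satisfy $e_\iota=c_\iota W+V_\iota W$, where

$$c_0=\gamma,\quad V_0=-\gamma\,w\cdot\partial_w,\qquad c_\iota=-w_\iota,\quad V_\iota=\partial_{w_\iota}+w_\iota\, w\cdot\partial_w\quad(\iota=1,2,3).$$

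Let $s_\iota=s$ for $\iota=0,3$ and $s_\iota=\sin s$ for $\iota=1,2$. By (8), the vector field

$$\mathcal L_\iota=s_\iota^{-1}(c_\iota h^{-1}X+V_\iota)$$

satisfies $\mathcal L_\iota Z=e_\iota$. So for smooth $b$ compactly supported where $\sin s\neq0$ and $h\ne0$,

$$\partial_\iota\,\mu[b]=\mu[\operatorname{div}_{s,w}(b\mathcal L_\iota)]. \tag{9}$$

### 4.3 Short times and low parallel frequencies

We use the following observation. Suppose that measures $u_m$ on $\mathbb R^2$ or $\mathbb R^4$ satisfy

$$\operatorname{supp}u_m\subset\{|z|\lesssim2^m\},\qquad\|\partial^\beta u_m\|\lesssim2^{m(1-|\beta|)}\quad(|\beta|\le10). \tag{10}$$

Then $|\partial^\beta\hat u_m(\xi)|\lesssim2^{m(1+|\beta|)}\langle2^m\xi\rangle^{-10}$ for $|\beta|\le3$. By Mikhlin's theorem, $\sum_m\partial_\iota u_m$ has $L^p$ operator norm $\lesssim1$.

*Short times.* For $0<s\le2$ we have $sh=1+|w_\perp|^2(1-s\cot s)\ge1$. So each $s\mathcal L_\iota$ is a combination of $s\partial_s$ and the $\partial_{w_j}$, with coefficients smooth up to $s=0$. By (9), the measures $\mu[a\psi(2^{-m}s)]$, $m\le0$, satisfy (10). Hence $\partial_\iota\mu[a\chi(s)]$ has norm $\lesssim1$.

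*Low parallel frequencies.* Let $2^{i_0}=1/(8R)$ and $P_{\rm lo}=\chi(2^{-i_0}|D_\parallel|)$. Put $y=\varepsilon\kappa+\mathrm i\eta\cdot(\gamma,w_3)$. On the spectrum of $P_{\rm lo}$ we have $|\operatorname{Im}y|\le1/2$. Summing over periods gives

$$\widehat{\mu[a]}(\xi)=\int\!\!\int_0^{2\pi}\phi(w)\,e^{\mathrm i\ell s-\mathrm i\sin s\,k\cdot w_\perp}\frac{e^{-sy}}{1-e^{-2\pi y}}\,ds\,dw .$$

The factor containing $k$ is a translation. Write the last fraction as $(2\pi y)^{-1}+\mathfrak r(s,y)$.

All $y$-derivatives of $\mathfrak r$ are bounded for $0\le s\le2\pi$, $\operatorname{Re}y\ge0$ and $|\operatorname{Im}y|\le1/2$. So for each $(s,w)$, the multiplier $\eta_\iota\chi(2^{-i_0}|\eta|)\mathfrak r$ has norm $\lesssim1$.

For the other term, fix $w_\perp$. Then $\int\phi\,y^{-1}dw_3=\sum_{m\in\mathbb Z}\hat u_m(\eta)$, where $u_m$ is the push-forward of $\psi(2^{-m}\tau)e^{-\varepsilon\kappa\tau}\phi\,d\tau\,dw_3$, $\tau>0$, under $(\tau,w_3)\mapsto\tau(\gamma,w_3)$. This map is injective, with Jacobian $\tau(1+|w_\perp|^2)/\gamma\approx\tau$. So (10) holds in $\mathbb R^2$.

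Minkowski's inequality now gives $\|P_{\rm lo}T\|_{p\to p}\lesssim1$.

### 4.4 Decomposition of the remainder

It remains to estimate $\sum_{i>i_0}P_i\partial_\iota\mu[a^\sharp]$, where $a^\sharp=(1-\chi(s))a$.

For $n\ge1$ let $I_n=((n-1)\pi,n\pi)\cap[1,\infty)$. Let $N$ be the power of two with $N\le n<2N$, so that $s\approx N$ on $I_n$. Put

$$\lambda=2^iN .$$

Then $P_i\partial_\iota=N^{-1}\lambda\tilde P_i$, and for every fixed exponent $\epsilon_1>0$,

$$\sum_{i>i_0}\sum_{n\ge1}N^{-1}\lambda^{-\epsilon_1}=\sum_{i>i_0}\sum_N\lambda^{-\epsilon_1}\lesssim1. \tag{11}$$

By density we may take $\hat f\in C_c^\infty(\{k\ne0\})$. Since $a$ is integrable, we may restrict to finitely many $(i,n)$, provided the bounds are uniform. The other infinite decompositions of amplitudes below converge in $L^1(ds\,dw)$.

The parameters $\sigma,\theta,\rho,\delta$ will range over $\{1,\frac12,\frac14,\dots\}$. First insert $1=\sum_\theta\psi_\theta(|w_\perp|)$.

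*The terms with $\lambda\theta^2\le16$.* For fixed $(i,n)$, these add up to a measure $\mu$ whose amplitude is supported in $|w_\perp|\lesssim\lambda^{-1/2}$. So $\|\mu\|\lesssim\lambda^{-1}$. The curve $w_3\mapsto(\gamma,w_3)$ has curvature $\approx1$, so van der Corput's lemma in $w_3$ gives $|\hat\mu|\lesssim\lambda^{-3/2}$ for $|\eta|\approx2^i$. Therefore

$$\|\lambda\tilde P_i\mu\|_{p\to p}\lesssim\lambda^{-(1-q)/2},$$

which is summable by (11).

*From now on $\lambda\theta^2>16$.* Write

$$h=\frac{|w_\perp|^2}{\sin s}\,G,\qquad G=H-\cos s,\qquad H=\frac{\sin s}{s}\big(1+|w_\perp|^{-2}\big).$$

Let $\rho_0$ be the dyadic number with $1\le\lambda\theta^2\rho_0^2<4$. For $\rho=2^r\rho_0\le1$, $r\in\mathbb N_0$, define

$$b=a^\sharp\,1_{I_n}(s)\,\psi\Big(\frac{\sin s}\sigma\Big)\psi_\theta(|w_\perp|)\cdot\begin{cases}\chi(G/\rho_0),&r=0,\\ \psi_\rho(G),&r\ge1.\end{cases}$$

Summing over $\sigma,\theta,r$ recovers the remaining amplitude on $I_n$. On $S=\operatorname{supp}b$ we have

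$$|\sin s|\approx\sigma,\qquad|w_\perp|\approx\theta,\qquad|G|\le2\rho\ \text{ if }\rho<1,\qquad|G|\ge\rho/2\ \text{ if }r\ge1 .$$

Since $|H|\le1+|G|$, we have $|\partial_s^j\partial_w^\beta G|\lesssim(1+|G|)\sigma^{-j}\theta^{-|\beta|}$ on $S$. The cut-offs in $G$ are constant for $|G|\ge2$. Hence

$$|\partial_s^j\partial_w^\beta b|\lesssim(\sigma\rho)^{-j}(\theta\rho)^{-|\beta|}. \tag{12}$$

For $r\ge1$, the function $\rho/G$ also satisfies (12) on $S$. Moreover,

$$h^{-1}X=\frac1{|w_\perp|^2G}\Big(\sin s\,\partial_s-\Big(\cos s-\frac{\sin s}s\Big)Y\Big),$$

and the coefficients of $Y/\theta$ satisfy (12). So for $\iota=0,3$, the map $b\mapsto(\theta\rho)^2\operatorname{div}(bN\mathcal L_\iota)$ preserves the class (12). Note also that $(\theta\rho)^{-2}\le4^{-r}\lambda$.

For $r\ge1$, factor $2^{-2i}(\partial_0^2+\partial_3^2)$ out of $P_i\partial_\iota$ and apply (9) twice. We obtain

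$$P_i\partial_\iota\mu[b]=16^{-r}N^{-1}\lambda\tilde P_i\,\mu[b'], \tag{13}$$

where $b'$ is supported in $S$ and satisfies (12). For $r=0$, (13) holds with $b'=b$.

Finally, let

$$\Gamma(s)=s\frac d{ds}\frac{\sin2s}{2s}=\cos2s-\frac{\sin2s}{2s}=\sqrt{1+(2s)^{-2}}\,\cos\Big(2s+\arctan\frac1{2s}\Big).$$

The last phase has derivative in $[8/5,2]$ for $s\ge1$. So on each $I_n$, the function $\Gamma$ has boundedly many zeros and $|\{|\Gamma|\le2\delta\}|\le C\delta$. Split $b'=\sum_\delta b'1_{S_\delta}$ almost everywhere, where

$$S_\delta=S\cap\{\delta<|\Gamma(s)|\le2\delta\}.$$

No further derivatives in $s$ will be taken.

### 4.5 Estimates for one piece

**Lemma 4.** Let $\mu=\mu[b'1_{S_\delta}]$.

**(a)** $\|\mu\|\lesssim\sigma\theta^2\rho\,\delta$.

**(b)** If $2^{i-1}\le|\eta|\le2^{i+1}$, then $|\hat\mu(\xi)|\lesssim\lambda^{-3/2}\sigma\rho/\delta$. There is an integer $d_0\geq0$, with $2^{d_0}\lesssim1$, such that this bound gains any fixed power of $(\lambda\theta^2)^{-1}$ when $\sigma|k|/(\theta\lambda)\notin[2^{-d_0},2^{d_0}]$.

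**(c)** Let $\tilde Z=(Z_\parallel/N,Z_\perp)$. For $\lambda^{-1}\le\tau\le1$, the $\tau$-neighbourhood of $\tilde Z(S)$ has measure $\lesssim4^r(\sigma\theta)^{-5}\tau$.

**Proof.** We use the following two facts on $I_n$:

$$s\cot s=1+|w_\perp|^{-2}-\frac{sG}{\sin s},\qquad-(s\cot s)'=\frac{s-\sin s\cos s}{\sin^2s}\gtrsim\frac N{\sin^2s}. \tag{14}$$

**(a)** It suffices to bound $|S_\delta|$. The range of $w$ has measure $\lesssim\theta^2$. For fixed $w$, the range of $s$ has measure $\lesssim\sigma\rho$: this is trivial for $\rho=1$, and follows from (14) otherwise. This proves (a) for $\delta\ge1/8$.

If $\delta\le1/16$, then $|\cos2s|\le5/8$ on $S_\delta$. So $\sigma\approx1$ and $|\cos s|\ge\sqrt3/4$. The range of $s$ has measure $\lesssim\delta$, which suffices if $\rho>1/8$. If $\rho\le1/8$, fix $s$. The condition $|H-\cos s|\le2\rho$ determines $1+|w_\perp|^{-2}$ up to a factor $1+O(\rho)$. So $|w_\perp|^2$ lies in an interval of length $\lesssim\theta^2\rho$, and (a) follows.

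**(b)** Put $\varphi=\xi\cdot Z$, $\zeta=(s\eta,k\sin s)$ and $\Lambda=\lambda+\sigma|k|\approx|\zeta|$. Let $\zeta'$ denote the three spatial components of $\zeta$. Then $\nabla_w\varphi=\zeta_0v+\zeta'$, where now $v=w/\gamma$.

In the variable $\Lambda^{1/2}w$, the derivatives of $b'$ are $\lesssim1$, because $\theta\rho\ge\lambda^{-1/2}$. So are the derivatives of $\varphi$ of order at least two. Integrate by parts $M$ times in $w$, using the operator

$$\frac{1+\mathrm i\Lambda^{-1}\nabla_w\varphi\cdot\nabla_w}{1+\Lambda^{-1}|\nabla_w\varphi|^2},$$

which fixes $e^{-\mathrm i\varphi}$. With $S(\tau)=S_\delta\cap\{|\nabla_w\varphi|\le\tau\Lambda\}$, this gives

$$|\hat\mu(\xi)|\lesssim\int_{S_\delta}\big(1+\Lambda^{-1/2}|\nabla_w\varphi|\big)^{-M}ds\,dw\lesssim\sum_{u\ge0}2^{-Mu}\,|S(2^u\Lambda^{-1/2})|. \tag{15}$$

We claim that

$$|S(\tau)|\lesssim\tau^3\sigma(\rho+\tau/\theta)/\delta. \tag{16}$$

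If $\tau\le c$, then on $S(\tau)$ we have $|\zeta'|\le|\zeta_0|+\tau\Lambda$. Hence

$$|\zeta_0|\approx\Lambda,\qquad|v+\zeta'/\zeta_0|\lesssim\tau. \tag{17}$$

The map $w\mapsto v$ is bi-Lipschitz on $|w|\le R$. So for each fixed $s$, the slice of $S(\tau)$ has measure $\lesssim\tau^3$. This last bound is trivially true for $\tau>c$ as well. Since the range of $s$ has measure $\lesssim\sigma$, (16) follows if $\rho=1$ or $\tau>c\theta$.

Now let $\tau\le c\theta$. On $S$ we have $|v_\perp|\approx\theta$, $1-v_3^2\approx1$ and $|\zeta_0|\lesssim\lambda$. At any point of $S(\tau)$, (17) therefore gives

$$\sigma|k|\approx\theta\lambda,\qquad1+|w_\perp|^{-2}=\frac{1-v_3^2}{|v_\perp|^2}=\frac{\eta_0^2-\eta_3^2}{|k|^2}\,\frac{s^2}{\sin^2s}\,\big(1+O(\tau/\theta)\big). \tag{18}$$

If also $\rho<1$, then $H=\cos s+O(\rho)$, and so

$$\Big|\frac{\eta_0^2-\eta_3^2}{|k|^2}-\frac{\sin2s}{2s}\Big|\lesssim\frac\sigma N\Big(\rho+\frac\tau\theta\Big).$$

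The function $\sin2s/(2s)$ has boundedly many intervals of monotonicity in $I_n$, and its derivative has size $\gtrsim\delta/N$ on $S_\delta$. So the admissible $s$ have measure $\lesssim\sigma(\rho+\tau/\theta)/\delta$. This proves (16).

Insert (16) into (15), and use $\Lambda\ge\lambda$ and $\Lambda^{-1/2}/\theta\le\rho$. This gives the first assertion. If $\sigma|k|/(\theta\lambda)$ is outside the range allowed by (18), only terms with $2^u>c\theta\lambda^{1/2}$ contribute to (15). Taking $M$ large gives the second assertion.

**(c)** Let $\tau'=\max(\tau,\rho^2)$, so that $\tau'\le4^{r+1}\theta^{-2}\tau$. If $\rho=1$, the claim follows from $|\tilde Z|\lesssim1$.

Otherwise, cover $|w|\le R$ by $\lesssim\tau'^{-3/2}$ cubes of side $\sqrt{\tau'}$. Over one cube, (14) shows that $s\cot s$ varies on $S$ by $\lesssim\sqrt{\tau'}\theta^{-3}+N\rho/\sigma$. By (14) again, $s$ varies by $\lesssim\sqrt{\tau'}\theta^{-3}\sigma^{-1}$. Thus $S$ is covered by $\lesssim\tau'^{-3/2}\theta^{-3}\sigma^{-1}$ balls of radius $C\sqrt{\tau'}$ centred in $S$.

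At each centre, $|X|\ge1$ and $|X\tilde Z|=|h\tilde Z|\lesssim\rho/\sigma$. So $D\tilde Z$ has a singular value $\lesssim\sqrt{\tau'}/\sigma$ there. The first and second derivatives of $\tilde Z$ are $\lesssim1$. By Taylor's formula, the $\tau'$-neighbourhood of the image of one ball lies in a box with three sides $\lesssim\sqrt{\tau'}$ and one side $\lesssim\tau'/\sigma$. The total measure is $\lesssim\tau'\theta^{-3}\sigma^{-2}$, which proves (c). ∎

### 4.6 Summation

Let $U_{i,n}=\lambda\tilde P_i\mu$, with $\mu$ as in Lemma 4. By (13), we must bound

$$\sum_{\sigma,\theta,\delta,r}16^{-r}\sum_{i,N}\ \frac1N\sum_{N\le n<2N}U_{i,n},$$

where pieces that do not occur are taken to be zero.

Since $\rho\approx2^r\lambda^{-1/2}\theta^{-1}$, Lemma 4 bounds the $L^1$ and $L^2$ operator norms of $U_{i,n}$, up to factors $\lesssim1$, by

$$\mathcal A_1=2^r\sigma\delta\theta\lambda^{1/2},\qquad\mathcal A_2=2^r\sigma(\delta\theta\lambda)^{-1}.$$

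Their interpolant can be written in two ways:

$$\mathcal A_p:=\mathcal A_1^q\mathcal A_2^{1-q}=2^r\sigma\delta^{2q-1}\theta^{1-q}(\lambda\theta^2)^\alpha=2^r\sigma\delta^{2q-1}\theta^{q/2}(\lambda\theta)^\alpha. \tag{19}$$

Note that $2q-1\ge1/3$ and $q/2\ge1/3$. For integers $|d|\le d_0$, define $j=j(d)$ by $2^j=2^d\theta\lambda/\sigma$.

*Perpendicular frequencies outside the main range.* By telescoping, $1-\sum_dQ_{j(d)}$ is convolution with a measure of bounded total variation. On its spectrum, the improved bound of Lemma 4(b) applies. By the first form of (19),

$$\Big\|U_{i,n}\Big(1-\sum_dQ_{j(d)}\Big)\Big\|_{p\to p}\lesssim2^r\sigma\delta^{1/3}\theta^{1-q}(\lambda\theta^2)^{-(1-q)/4}=2^r\sigma\delta^{1/3}\theta^{(1-q)/2}\lambda^{-(1-q)/4}.$$

With the factor $16^{-r}$ and (11), this is summable in all parameters.

*The main range.* Fix $\sigma,\theta,\delta,r,d$, and put $\varpi=\sigma\theta\delta$. The map $(i,N)\mapsto(i,j)$ is injective, so we may define

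$$U_{ij}=\frac1N\sum_{N\le n<2N}U_{i,n}Q_j|D_\perp|^{-\alpha},\qquad L_{ij}=\log_2\lambda .$$

Here $Q_j|D_\perp|^{-\alpha}=2^{-j\alpha}\tilde Q_j$. For $0\le l,l'\le L_{ij}$ and $L=\max(l,l')$, we claim that

$$\|U_{i,n}\tilde Q_jg\|_1\lesssim\mathcal A_1\min\{1,\ 2^r\varpi^{-8}2^{-L/2}\}\,\|g\|_{1;i-l,j-l'}. \tag{20}$$

The bound by $\mathcal A_1$ is immediate. For the other bound, we may assume that $g$ is supported in one rectangle $\Pi\in\mathcal D_{i-l,j-l'}$. Change variables by $z\mapsto(z_\parallel/N,z_\perp)$, which scales both sides of (20) equally. Put $\tau=2^L/\lambda\in[\lambda^{-1},1]$. Since $\varpi\lambda\lesssim2^j\lesssim\lambda/\varpi$, in the new variables

$$\operatorname{diam}\Pi\lesssim\tau/\varpi,\qquad|\Pi|\gtrsim\varpi^24^L\lambda^{-4}.$$

Let $\Sigma$ be the $\tau$-neighbourhood of $\Pi+\tilde Z(S)$. Multiplying the radius of a neighbourhood by $K\ge1$ multiplies its measure by at most $CK^4$. So Lemma 4(c) gives $|\Sigma|\lesssim4^r\varpi^{-9}\tau$. Also $\mathcal A_2\le\varpi^{-2}\lambda^{-3/2}\mathcal A_1$. By Cauchy–Schwarz,

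$$\|U_{i,n}\tilde Q_jg\|_{L^1(\Sigma)}\lesssim|\Sigma|^{1/2}\mathcal A_2\|g\|_2\lesssim2^r\varpi^{-15/2}2^{-L/2}\mathcal A_1\,|\Pi|^{1/2}\|g\|_2 .$$

The rescaled kernel of $\tilde P_i\tilde Q_j$ has mass $\lesssim(\tau\min(\lambda,2^j))^{-1}\lesssim\varpi^{-1}2^{-L}$ outside the ball of radius $\tau$. So the complement of $\Sigma$ contributes $\lesssim\varpi^{-1}2^{-L}\mathcal A_1\|g\|_1$. This proves (20).

Interpolate (20) with the $L^2$ bound $\mathcal A_2$, and average over $n$. The second form of (19) gives $2^{-j\alpha}\mathcal A_p\lesssim2^r\varpi^{1/3}$. Using also $\min(1,x)^q\le x^{1/48}$, we find that the hypothesis of Lemma 2 holds with

$$\mathcal B_L\lesssim4^r\varpi^{1/6}2^{-L/96}.$$

By (11), $\sum_{i,j}(1+L_{ij})^32^{-L_{ij}/96}\lesssim1$. Lemma 2, applied to $|D_\perp|^\alpha f$, now gives

$$\Big\|\sum_{i,j}U_{ij}|D_\perp|^\alpha f\Big\|_p\lesssim4^r\varpi^{1/6}\,\||D_\perp|^\alpha f\|_p .$$

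Multiplying by $16^{-r}$ and summing over $\sigma,\theta,\delta,r,d$ proves Proposition 3. ∎

### 4.7 Proof of Theorem 1(ii)

By (3) and Proposition 3, the entries of $\varsigma_\varepsilon\langle D_\perp\rangle^{-\alpha(p)}$ are uniformly bounded on $L^p$ for $1<p\le6/5$ and $0<\varepsilon\le1$. A scalar multiplier has the same norm on $L^p$ and $L^{p'}$, which gives the range $p\ge6$. Interpolation gives $6/5\le p\le6$. The bound passes to $\varepsilon=0$ by the $L^2$ convergence in Section 2 and Fatou's lemma.

For $E\in\mathcal S$, the family $\varsigma_\varepsilon E$ converges in $L^2$ and is bounded in every $L^{p_1}$ with $1<p_1<\infty$. By Hölder's inequality it converges in $L^p$. Density and the uniform bound finish the proof. ∎

## 5. Caustics and sharpness

Assume now that the equilibria are nonnegative and not all zero. Let $K$ be the $(3,3)$ entry of the kernel of $\varsigma$. By (3), away from the origin,

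$$K=\sum_{\text{species}}\Big(-\partial_0\,\mu[w_3^2A/\gamma]+\partial_3\,\mu[w_3^2B/\gamma]\Big). \tag{21}$$

Each summand is linear in $F$ and depends on $\Omega$ only through $|\Omega|$. After merging species, we may therefore assume that the values $|\Omega|$ are distinct. After a dilation, one species has $|\Omega|=2$ and $F\not\equiv0$.

### 5.1 The singularities are folds

Work in the open set $\{t>|x|,\ x_\perp\ne0\}$. Put

$$\mathsf x=t^2-x_3^2,\qquad\mathsf y=|x_\perp|^2,\qquad\Theta(s,z)=\frac{\mathsf x}{s^2}-\frac{\mathsf y}{\operatorname{sn}_\Omega(s)^2}.$$

On the forward hyperboloid, $dw/\gamma=2\delta(W_0^2-|w|^2-1)\,dW_0\,dw$, where $\delta$ now denotes the Dirac mass. Hence

$$\mu[\phi/\gamma](z)=\int_0^\infty\frac{2\,\phi\big(x_\perp/\operatorname{sn}_\Omega(s),\,x_3/s\big)}{s^2\operatorname{sn}_\Omega(s)^2}\,\delta\big(\Theta(s,z)-1\big)\,ds. \tag{22}$$

We have $\Theta\to+\infty$ as $s\to0$, $\Theta\to-\infty$ at the positive zeros of $\operatorname{sn}_\Omega$, and $\Theta<1$ for $s^2>\mathsf x$. So, locally in $z$, the roots of $\Theta=1$ stay in a compact set on which $\operatorname{sn}_\Omega\ne0$. Simple roots contribute smooth functions to (22).

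For $|\Omega|=2$ and $z=Z(s,w)$, differentiation at fixed $z$ gives

$$\partial_s\Theta=-2h,\qquad\partial_s^2\Theta=\frac{6(1+|w_\perp|^2)}{s^2}-|w_\perp|^2(6\cot^2s+2).$$

If $h=0$, then $s\cot s=1+|w_\perp|^{-2}$, and so

$$\partial_s^2\Theta=-2|w_\perp|^2-\frac{6\cot s}{s}<0 .$$

By scaling, every multiple root, for every species, is a nondegenerate maximum of $\Theta(\cdot,z)$. In particular, there are finitely many roots at each $z$.

Near such a root $(s_0,z_0)$, the Morse lemma with parameters gives $\Theta-1=\mathsf d(z)-\tau^2$. Here $\tau$ is a new variable replacing $s$, and $1+\mathsf d$ is the critical value. This root contributes to (22) a term

$$\int\Phi(\tau,z)\,\delta(\mathsf d-\tau^2)\,d\tau=e_\phi(z)\,\mathsf d_+^{-1/2}. \tag{23}$$

The function $e_\phi$ is smooth, because the even part of $\Phi$ is a smooth function of $(\tau^2,z)$ by Whitney's theorem. If $z_0=Z(s_0,w)$, then $e_\phi(z_0)=C_1\phi(w)$, with $C_1>0$ independent of $\phi$. Moreover,

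$$\partial_0\mathsf d(z_0)=2\gamma/s_0,\qquad\partial_3\mathsf d(z_0)=-2w_3/s_0. \tag{24}$$

### 5.2 One fold does not cancel

Consider the species with $|\Omega|=2$. The flow of $Y$ carries every point with $w_\perp\ne0$ to infinity, where $F$ tends to zero. So $YF\not\equiv0$. Since $YF=|w_\perp|^2(\gamma A+w_3B)$, there is a nonempty open set of $w$ on which

$$w_\perp\ne0,\qquad w_3^2(\gamma A+w_3B)\ne0. \tag{25}$$

For such $w$, let $s_0\in(\pi,3\pi/2)$ solve $s_0\cot s_0=1+|w_\perp|^{-2}$, and let $z_0=Z(s_0,w)$. Then $s_0$ is a multiple root at $z_0$. Both $s_0$ and $\mathsf x=s_0^2(1+|w_\perp|^2)$ increase strictly with $|w_\perp|$.

We can choose $w$ so that there is no other multiple root at $z_0$, for any species. To see this, note that each multiple root $s$ defines a smooth curve $\{\mathsf d=0\}$ in the $(\mathsf x,\mathsf y)$-plane. Its tangent line at the given point is

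$$\mathsf x/s^2-\mathsf y/\operatorname{sn}_\Omega(s)^2=1 .$$

So another such curve can be tangent to ours only if it belongs to another species and $\operatorname{sn}_\Omega(s_0)^2=\sin^2s_0$. For $|\Omega|\ne2$, this is a nontrivial analytic equation in $s_0$. A small change of $|w_\perp|$ therefore makes all other curves through our point transversal to ours. There are finitely many of them, so a second small change moves our point off all of them.

For this $z_0$, formulas (21), (23) and (24) give

$$K(z)=\Big(\frac{C_1}{s_0}\,w_3^2(\gamma A+w_3B)+o(1)\Big)\,\mathsf d(z)^{-3/2}\qquad\text{as }z\to z_0,\ \mathsf d(z)>0. \tag{26}$$

The leading coefficient is nonzero by (25).

### 5.3 Proof of Theorem 1(iv)

By (26), $K$ has the asserted singularity at $z_0\ne0$. So $\varsigma$ is not pseudolocal.

By (23), the wave front set of $K$ over $z_0$ consists of multiples of $\nabla\mathsf d(z_0)$. It is nonempty, and by (24) its elements have $\eta_0\ne0$. The Fourier transform of $\chi(D_t)K$ is supported in a slab $|\eta_0|\le C$, so its wave front set lies in $\{\eta_0=0\}$ [H, Lemma 8.1.7]. Hence $K-\chi(D_t)K$ is also singular at $z_0$. ∎

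### 5.4 Proof of Theorem 1(iii)

Sufficiency follows from (ii), because $\langle k\rangle^{\alpha(p)}\langle\xi\rangle^{-\alpha}$ is a Marcinkiewicz multiplier for $\alpha\ge\alpha(p)$.

Conversely, suppose that $\varsigma:H^{\alpha,p}\to L^p$ is bounded. Then $\langle\xi\rangle^{-\alpha}m_0$ is essentially bounded, and by continuity it is bounded on $\eta\ne0$. At $\xi=(\eta_0,0,0,0)$ with $\eta_0\ne0$, letting $\varepsilon\to0$ in (3) gives

$$(m_0)_{33}=-\sum_{\text{species}}\int v_3(B+Av_3)\,du=\sum_{\text{species}}\int\frac{1+|u_\perp|^2}{\gamma^3}F\,du>0 .$$

This value does not depend on $\eta_0$, so $\alpha\ge0$.

Next let $f_\tau=\tau^{-4}f(\cdot/\tau)$, where $f\ge0$ is smooth, supported in the unit ball, and has integral $1$. For small $\tau$,

$$\|f_\tau\|_{H^{\alpha,p}}\le C\tau^{-\alpha-4+4/p}.$$

Fix a large constant $C_2$, and consider the points in a small fixed neighbourhood of $z_0$ with $C_2\tau<\mathsf d<2C_2\tau$. They form a set of measure comparable to $\tau$. By (26), $|K*f_\tau|\ge C^{-1}\tau^{-3/2}$ on this set. Testing with $E=f_\tau e_3$ gives

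$$\tau^{-3/2+1/p}\le C\tau^{-\alpha-4+4/p}.$$

Letting $\tau\to0$ yields $\alpha\ge3/p-5/2$. By duality for scalar multipliers, also $\alpha\ge3/p'-5/2$. Together with $\alpha\ge0$, these inequalities say that $\alpha\ge\alpha(p)$.

The same test with $\alpha=0$ excludes boundedness on $L^1$, and duality excludes $L^\infty$. Finally, $\alpha(p)=0$ exactly when $6/5\le p\le6$. ∎

**Remark.** For one species, dilation shows that the $L^p$ norm of $\varsigma$ does not depend on $|\Omega|>0$. For $\Omega=0$ we have $Z=sW$, and the short-time argument of Section 4.3 applies at all times. The unmagnetized operator is therefore bounded for every $1<p<\infty$. An arbitrarily weak magnetic field shrinks this range to exactly $[6/5,6]$.
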